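\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nz}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\bar{\mathbf e}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bX}{\mathbf X}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title[A vertex operator formula for fused quantum currents]
{A vertex operator formula for fused quantum currents in all affine types and for all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Feigin showed that, on an integrable module of
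$U_q(\hat{\mathfrak{sl}}(2))$ of level $\ell$, the fused product of $\ell$
currents satisfies a $q$-difference equation and is a vertex operator. We prove
an identity between the fused products of $r$ positive and $\ell-r$ negative
currents which contains their theorem. It holds for every quantum affine algebra,
twisted or untwisted, over any commutative ring and for every invertible $q$,
roots of unity included. It identifies the lattice part of the vertex operator
with a translation in Lusztig's braid group action. For generic $q$ we also prove
the converse: the difference equation implies integrability.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction.}

On an integrable highest weight module of $\hat{\mathfrak{sl}}(2)$ of level
$\ell$, the power $e(z)^{\ell+1}$ vanishes and $e(z)^\ell$ is a vertex operator.
Both facts are contained in one formula of Lepowsky and Primc
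(\cite[Theorem 5.6]{LP}, see also \cite[\S8]{P}). It says that $e(z)^r/r!$ and
$f(z)^{\ell-r}/(\ell-r)!$ differ by two exponentials in the Heisenberg algebra
and a translation in the loop group.

In the quantum case, powers are replaced by the fused products
$x^+(z)x^+(zq^2)\cdots x^+(zq^{2r-2})$. Ding and Miwa \cite{DM} proved that these
vanish for $r=\ell+1$. Ding and Feigin \cite{DF} proved that for $r=\ell$ they
satisfy a $q$-difference equation and are vertex operators. They also constructed
quantum parafermions on tensor powers of the level one Fock space, together with
a duality between $r$ and $\ell-r$. Over $\mathbb C[[\hbar]]$, Kong extended the
vanishing condition to an integrability criterion for all untwisted quantum
affinizations \cite[Proposition 8.11]{K1}. He also found a quantum lattice vertex
algebra, with a parafermion commutant, inside the simple quantum affine vertex
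algebra of every untwisted type \cite{K2}. In these results $q$ is generic or
formal. For a vertex algebra approach to roots of unity see \cite{K3}.

In this paper we prove the quantum form of the whole Lepowsky--Primc formula,
with no condition on $q$ or on the affine type. Each node of the finite Dynkin
diagram of a quantum affine algebra gives a subalgebra of type $A_1^{(1)}$ or
$A_2^{(2)}$, and we put $p=1$ or $p=2$ accordingly. We first show that the
currents
\begin{equation}\label{fus}
\begin{aligned}
X_r^+(z)&=q^{r(r-1)/2}\,x^+(zq^{p(1-r)})x^+(zq^{p(3-r)})\cdots x^+(zq^{p(r-1)}),\\
X_r^-(z)&=q^{-r(r-1)/2}\,x^-(zq^{p(r-1)})x^-(zq^{p(r-3)})\cdots x^-(zq^{p(1-r)})
\end{aligned}
\end{equation}
are defined over $\nz[q,q^{-1}]$, in Lusztig's form with divided powers. Put
$X^\pm_r=0$ for $r<0$. With $a_k$ the Heisenberg generators and $\gamma$ the
central element, let
\begin{equation}\label{H}
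H^\pm(z)=\exp\Big(\pm\sum_{k>0}\frac{\gamma^{k/2}a_{\pm k}}{[pk]}\,z^{\mp k}\Big).
\end{equation}
These series are integral too. Our main result, Theorem \ref{main}, is that on
every restricted integrable module of level $\ell$, over any commutative ring,
\begin{equation}\label{VOF}
H^-(zq^{-pr})\,X^+_r(z)\,H^+(zq^{pr})=T_0T_1\,z^{(h+\ell)/p}\,X^-_{\ell-r}(z)
\qquad(r\in\nz).
\end{equation}
Here $T_0,T_1$ are Lusztig's braid operators and $h$ is the Cartan element.

For $p=1$ and generic $q$, the cases $r>\ell$ and $r=\ell$ give the theorems of
\cite{DM} and \cite{DF}. To our knowledge \eqref{VOF} is new at roots of unity
and in the twisted case $p=2$. The identification of the lattice operator with
$T_0T_1$ appears to be new at positive level even for
$U_q(\hat{\mathfrak{sl}}(2))$ with $q$ generic. At level zero, Gautam and
Toledano Laredo \cite{GT} expressed $T_0T_1$ through the Heisenberg generators on
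finite-dimensional modules, for $p=1$ and $q$ not a root of unity. Our argument
removes these two restrictions as well (Theorem \ref{zero}). We also prove that,
for generic $q$, the difference equation of \cite{DF} for $X^+_\ell$ alone is
equivalent to integrability (Theorem \ref{conv}).

The proof uses neither free fields nor complete reducibility. We write the fused
currents as an ordered product of $q$-exponentials, and reduce \eqref{VOF} to the
expression of each $T_i$ as a product of three $q$-exponentials \cite{S}. The
factorization in Proposition \ref{fact}(a) is a generating function for
straightening rules of Chari and Pressley \cite[Lemma 5.1]{CP} and Akasaka
\cite[\S8]{Ak}. In the language of Hall algebras it is a Harder--Narasimhan, or
wall-crossing, identity \cite{R,KS}, and this is the source of the twisted
product used below. Fused currents were related to the universal $R$-matrix,
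which is also an ordered product, in \cite{DKP}. In the last section we derive
the duality of quantum parafermions and pass to higher rank.

\section{Ordered products and fused currents}

We begin with the two algebras of rank two.

\begin{defn}
Fix $p\in\{1,2\}$. In $Q=\nz\alpha_0\oplus\nz\alpha_1$ put $\alpha=\alpha_1$ and
$\delta=\alpha_0+p\alpha_1$. We call $r$ the \emph{charge} and $n$ the
\emph{mode} of $r\alpha+n\delta$. Set
\[
\la r\alpha+m\delta,\,s\alpha+n\delta\ra=rs+p(ms-rn),\qquad
(\mu,\nu)=\la\mu,\nu\ra+\la\nu,\mu\ra .
\]
Then $\la\alpha_0,\alpha_1\ra=0$ and $\la\alpha_1,\alpha_0\ra=-2p$. The matrix
$a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ has type $A_1^{(1)}$ or
$A_2^{(2)}$. Put $q_1=q$ and $q_0=q^{p^2}$. The $\mathbb Q(q)$-algebra $U$ is
generated by $E_i,F_i$ $(i=0,1)$ and $K_\nu$ $(\nu\in Q)$, with $K_\mu
K_\nu=K_{\mu+\nu}$, the quantum Serre relations, and
\[
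K_\nu E_iK_\nu^{-1}=q^{(\nu,\alpha_i)}E_i,\quad
K_\nu F_iK_\nu^{-1}=q^{-(\nu,\alpha_i)}F_i,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\]
Here $K_i=K_{\alpha_i}$, and we write $K=K_1$, $\gamma=K_\delta$. The algebra $U$
is graded by $Q$. For $\cA=\nz[q,q^{-1}]$, let $U_\cA$ be the $\cA$-subalgebra
generated by the $K_\nu$ and the divided powers $E_i^{(a)},F_i^{(a)}$.
\end{defn}

Let $\kk$ be a commutative ring with an invertible element $q$. A \emph{module}
is a unital module over Lusztig's modified algebra over $\kk$
\cite[Chapter 31]{L}. Thus $V=\bigoplus V_\lambda$ with
$\lambda=(\lambda_0,\lambda_1)\in\nz^2$, the algebra $U_\cA$ acts, and
$K_i=q_i^{\lambda_i}$ on $V_\lambda$. The operator $h$ acts on $V_\lambda$ by
$\lambda_1$. The module has \emph{level} $\ell$ if $p\lambda_0+\lambda_1=\ell$
for all its weights, and then $\gamma=q^{p\ell}$. It is \emph{integrable} if each
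vector is killed by $E_i^{(a)}$ and $F_i^{(a)}$ for $a\gg0$. We say that $q$ is
\emph{generic} if $\kk$ is a field of characteristic zero containing $q^{1/2}$
and $q$ is not a root of unity.

Let $\Omega$ be the anti-automorphism which exchanges $E_i$ and $F_i$ and inverts
$q$ and $K_\nu$. Lusztig's automorphisms $T_i=T''_{i,1}$ commute with $\Omega$,
preserve $U_\cA$, and satisfy $T_i(K_\nu)=K_{s_i\nu}$,
\[
T_i(E_i)=-F_iK_i,\qquad
T_i(E_j)=\sum_{a+b=-a_{ij}}(-1)^aq_i^{-a}E_i^{(b)}E_jE_i^{(a)}\quad(j\ne i).
\]
They also act invertibly on integrable modules, with $T_i(uv)=T_i(u)T_i(v)$
\cite[Chapters 5, 37, 41]{L}. Put $T=T_0T_1$.

We need one more automorphism,
\[
\sigma(E_i)=-F_iK_i,\qquad\sigma(F_i)=-K_i^{-1}E_i,\qquad\sigma(K_\nu)=K_\nu^{-1}.
\]
It commutes with $\Omega$, and $\sigma^2(u)=K_\nu^{-1}uK_\nu^{-1}$ for $u$ of
degree $\nu$. It also commutes with $T_i$. Indeed, $\sigma=T_i$ on $E_i,F_i,K_i$.
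For $j\ne i$ and $a+b=m=-a_{ij}$ we have
\[
\sigma(E_i^{(b)}E_jE_i^{(a)})=(-1)^{m+1}q_i^mF_i^{(b)}F_jF_i^{(a)}K_{s_i\alpha_j},
\]
so $\sigma T_i(E_j)=-T_i(F_jK_j)=T_i\sigma(E_j)$. Applying $\Omega$ gives the
same for $F_j$.

Define root vectors for all $k\in\nz$ by
\[
e_0=E_1,\quad e_1=T_1^{-1}(E_0),\quad e_{k-2}=T(e_k),\qquad
f_k=\Omega(e_k),\quad \bar e_k=\sigma^{-1}(e_k).
\]
The degree of $e_k$ is $\beta_k=\alpha+k\delta/p$ for even $k$, and
$\beta_k=p\alpha+k\delta$ for odd $k$. We have $\bar e_{-1}=E_0$,
$\bar e_{-2}=T_0(E_1)$ and $\bar e_k=-K_{\beta_k}^{-1}f_k$. The $e_k$ with
$k\ge0$ and the $\bar e_k$ with $k<0$ are the usual real root vectors of $U^+$.
Divided powers of a root vector of degree $\pm\beta$ are taken with respect to
$q_\beta=q^{\la\beta,\beta\ra}$, and they lie in $U_\cA$. We quote two facts.

\smallskip
(I) \emph{Drinfeld's relations} (\cite{B} for $p=1$; \cite{Da} and
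\cite[Appendix B]{Ak} for $p=2$). Put $x_n^+=e_{pn}$, $x_n^-=f_{-pn}$ and
$x^\pm(z)=\sum x^\pm_nz^{-n}$. After adjoining $\gamma^{1/2}$ there are elements
$a_k$, $k\neq0$, such that
\begin{gather*}
[x_m^+,x_n^-]=\frac{\gamma^{(m-n)/2}\psi_{m+n}-\gamma^{(n-m)/2}\vphi_{m+n}}{q-q^{-1}},\\
[a_k,x_n^\pm]=\pm c_k\gamma^{\mp|k|/2}x^\pm_{n+k},\qquad
[a_k,a_l]=\delta_{k+l,0}\,c_k\frac{\gamma^k-\gamma^{-k}}{q-q^{-1}},
\end{gather*}
where $c_k=\frac{[2k]}k\big(q^{2k}+q^{-2k}-(-1)^k\big)^{p-1}$ and
\begin{align*}
\psi(z)&=\sum\psi_nz^{-n}=K\exp\Big((q-q^{-1})\sum_{k>0}a_kz^{-k}\Big),\\
\vphi(z)&=\sum\vphi_nz^{-n}=K^{-1}\exp\Big(-(q-q^{-1})\sum_{k>0}a_{-k}z^{k}\Big).
\end{align*}
Applying $T$ to the first relation shows that $T(a_k)=a_k$.

\smallskip
(II) \emph{Ordered monomials.} For each $k$, the monomials
$e_k^{(b_k)}e_{k+1}^{(b_{k+1})}\cdots$ span an $\cA$-subalgebra $U^{\ge k}$. For
the two real halves of the PBW basis this is \cite[Proposition 2.3]{BCP}; see
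also \cite[\S1]{Ak}. One half is $U^{\ge0}$. The other is carried to $U^{\ge1}$
by Lusztig's anti-involution followed by $T_1^{-1}$. Powers of $T$ give all other
$k$.

\smallskip
A module is \emph{restricted} if for each vector $v$ we have
$e_k^{(a)}v=f_{-k}^{(a)}v=0$ for all $a\geq1$ once $k$ is large. Highest weight
modules are restricted. For generic $q$ this is the usual condition $x^\pm_nv=0$
for $n\gg0$, since $[4]e_{2n+1}=x^+_{n+1}x^+_n-q^2x^+_nx^+_{n+1}$ when $p=2$
\cite[\S3]{Ak}. An ordered monomial of bounded charge and large mode ends in some
$e_k$ with $k$ large. So (II) gives, for $v$ in a restricted module and any $r$:
\begin{equation}\label{small}
\text{elements of $\textstyle\bigcup_kU^{\ge k}$ of charge $\le r$ and sufficiently large mode kill $v$.}
\end{equation}

We now introduce the twisted product. A \emph{series} is a formal sum
$A=\sum_{\nu\in Q}A_\nu$, where $A_\nu$ is an element of $U$ of degree $\nu$, or
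an operator which shifts weights by $\nu$. We record its part of charge $r$ as
$A_r(z)=\sum_nA_{r,n}z^{-n}$, where $A_{r,n}=A_{r\alpha+n\delta}$. Put
\[
A*B=\sum q^{\la\mu,\nu\ra}A_\mu B_\nu .
\]
If $A$ has charge $r$ and $B$ has charge $s$, then
\begin{equation}\label{star}
(A*B)(z)=q^{rs}A(zq^{-ps})B(zq^{pr}).
\end{equation}
Inverses of series are taken with respect to $*$. The automorphisms $\sigma$ and
$T$ preserve $*$, because their actions on $Q$ preserve $\la\ ,\ \ra$.

Series supported in $Q_+=\nz_{\ge0}\alpha_0+\nz_{\geq0}\alpha_1$ form an algebra.
So do the \emph{negative} series, those supported in $-Q_+$. So do the
\emph{finite} series of operators, those for which each vector is killed by
almost all $A_\nu$. A product of negative series followed on the right by finite
series is a finite sum in each degree on each vector. It can therefore be
bracketed in any way.

For a root vector $x$ of degree $\pm\beta$, the series $\sum_ax^{(a)}$ has
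inverse $\sum_a(-1)^aq_\beta^{a(a-1)}x^{(a)}$. We write $\bE_i$, $\be_k$, $\bb_k$
for the series $\sum_ax^{(a)}$ with $x=E_i$, $e_k$, $\bar e_k$. They and their
inverses are finite on integrable modules, since there each root vector is, up to
a Cartan factor, conjugate to a Chevalley generator.

\begin{defn}
Let
\begin{gather*}
W=\bE_0*\bE_1,\qquad P=\be_0*\be_1*\be_2*\cdots,\qquad R=\cdots*\bb_{-2}*\bb_{-1},\\
\bX=\sigma(R)*P=\cdots*\be_{-1}*\be_0*\be_1*\cdots .
\end{gather*}
Let $X_r^+(z)$ be the part of $\bX$ of charge $r$. Let $X^-_r(z)$ be the part of
charge $-r$ of the series $\Omega(\bX)$, obtained by applying $\Omega$ to each
term.
\end{defn}

Each term of $\bX$ is an ordered monomial times a power of $q$. Hence
$X^\pm_r(z)$ maps any restricted module $V$, over any $\kk$, to $V((z))$. We have
$X_0^\pm=1$ and $X_1^\pm(z)=x^\pm(z)$. For $p=q=1$, the series $X^+_r(z)$ is the
divided power of $x^+(z)$. Theorem \ref{fusion} will show that this definition
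agrees with \eqref{fus}.

On an integrable module we regard $T_i$ as a finite series, whose restriction to
$V_\lambda$ has degree $-\lambda_i\alpha_i$. The next lemma is a form of the
triple exponential formula of \cite{S}.

\begin{lemma}\label{one}
On every integrable module,
\[
T_i=\sigma(\bE_i)*\bE_i*\sigma^{-1}(\bE_i)=\sigma^2(\bE_i)*\sigma(\bE_i)*\bE_i .
\]
Moreover $\sigma(\bE_1)$ commutes with $\bE_0$, and $\bE_1$ commutes with
$\sigma^{-1}(\bE_0)$, under $*$.
\end{lemma}

\begin{proof}
We have $(F_1K_1)*E_0=q^{2p}F_1K_1E_0=E_0*(F_1K_1)$. This gives the first
commutation, and $\sigma^{-1}$ turns it into the second. Conjugation by $T_i$
turns the first formula for $T_i$ into the second, so it remains to prove the
first.

Drop the index $i$, and write $q$ for $q_i$. By \cite[31.2.7]{L} in rank one,
every weight vector generates a quotient of the reduction to $\kk$ of a lattice
in a finite-dimensional module over $\mathbb Q(q)$. So it suffices to treat the
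simple module over $\mathbb Q(q)$ with basis $v_j=F^{(j)}v_0$, $0\le j\le N$.
There $Tv_j=(-1)^{N-j}q^{(N-j)(j+1)}v_{N-j}$ by \cite[5.2.2]{L}.

On a vector of weight $n$ the triple product acts as
\[
\sum_{a,b,c}(-1)^{a+c}q^{\,a+c-ac+(n-a+b-c)(a-c)}F^{(a)}E^{(b)}F^{(c)} .
\]
With $L=N-j-l$, the coefficient of $v_l$ in the image of $v_j$ is therefore
\[
\sum_c(-1)^cq^{c(1-L)}\qb{j+c}{c}\sum_a(-1)^aq^{a(1+L-c)}\qb la\qb{N-l+a}{N-j-c}.
\]
Applying Pascal's rule $\qb Ms-q^s\qb{M+1}s=-q^{M+1}\qb M{s-1}$ a total of $l$
times gives
\[
\sum_a(-1)^aq^{a(1+s-l)}\qb la\qb{M+a}s=(-1)^lq^{l(M+1)}\qb M{s-l}.
\]
So the inner sum is $(-1)^lq^{l(N-l+1)}\qb{N-l}{j+c}$. The coefficient vanishes
if $L<0$. For $L\ge0$ it equals
\[
(-1)^lq^{l(N-l+1)}\qb{N-l}j\sum_c(-1)^cq^{c(1-L)}\qb Lc ,
\]
and the last sum is $\delta_{L,0}$.
\end{proof}

\begin{lemma}\label{mut}
Let $W_k=\bb_{k-1}*\be_k$, so that $W_0=W$. On every integrable module,
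$\be_k*W_{k+1}=W_k*\bb_k$ for all $k$.
\end{lemma}

\begin{proof}
Conjugation by $T$ reduces the claim to $k=0$ and $k=-1$. For $k=0$, multiply on
the left by $\sigma(\bE_1)$. By Lemma \ref{one} the claim becomes
$T_1*\be_1=\bE_0*T_1$. For $k=-1$, multiply on the right by $\sigma^{-1}(\bE_0)$.
The claim becomes $T_0*\bE_1=\bb_{-2}*T_0$. All four products are ordinary
products, because $\la\beta_j,\beta_{j+1}\ra=0$ for all $j$. So the two
identities follow from $T_1(e_1)=E_0$ and $T_0(E_1)=\bar e_{-2}$.
\end{proof}

Let $\kappa$ be the automorphism which multiplies the degree $r\alpha+n\delta$ by
$q^{2r+2pn}$.

\begin{prop}\label{fact}
Put $H=P^{-1}*W*R^{-1}$, a series with coefficients in $U_\cA$.

{\rm(a)} The series $H$ has charge zero, and $H$ and $\sigma(H)$ are the series
$H^+(z)$ and $H^-(z)$ of \eqref{H}. Thus
\[
W=P*H^+*R,\qquad\sigma(W)=\sigma(P)*H^-*\sigma(R).
\]

{\rm(b)} We have $\kappa(P)=P*\big(1+\sum_{n\ge0}(q^{2+2pn}-1)x_n^+\big)$.
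\end{prop}

\begin{proof}
We work over $\mathbb Q(q)$, where an element of $U$ which kills all integrable
modules is zero \cite[3.5.4]{L}. For $k>0$, Lemma \ref{mut} gives
\begin{align*}
\be_{k-1}^{-1}*\cdots*\be_0^{-1}*W&=W_k*\bb_{k-1}^{-1}*\cdots*\bb_0^{-1},\\
W*\bb_{-1}^{-1}*\cdots*\bb_{-k}^{-1}&=\be_{-1}^{-1}*\cdots*\be_{-k}^{-1}*W_{-k}.
\end{align*}
Every degree $r\alpha+n\delta$ on the right of the first line satisfies
$pn\ge kr$. Every degree on the right of the second satisfies $pn\ge-kr$. In a
fixed degree and for $k$ large, the left sides agree with $P^{-1}*W$ and
$W*R^{-1}$. Hence $P^{-1}*W$ has only charges $\le0$, and $W*R^{-1}$ has only
charges $\ge0$. Now $R^{-1}$ has charges $\le0$ and $P^{-1}$ has charges $\geq0$.
So $H$ has charge zero.

The map $\kappa$ fixes $E_0$, and $\kappa(\bE_1)=\bE_1*(1+(q^2-1)E_1)$. Applying
$\kappa$ to $W=P*H*R$, we obtain
\begin{equation}\label{key}
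H^{-1}*P^{-1}*\kappa(P)*\kappa(H)=R*\big(1+(q^2-1)E_1\big)*\kappa(R)^{-1}.
\end{equation}
The left side has charges $\ge0$. The right side has charges $\le1$, and its part
of charge one is $(q^2-1)E_1$. So both sides equal
$H^{-1}*\kappa(H)+(q^2-1)E_1$. It follows that $P^{-1}*\kappa(P)$ has only the
charges $0$ and $1$. Its part of charge one is $(\kappa-1)\sum_{n\ge0}x_n^+$,
which proves (b).

The part of $R$ of charge $-1$ is $\sum_{n>0}y_n$, where
$y_n=\bar e_{-pn}=-\gamma^nK^{-1}x_n^-$. The part of \eqref{key} of charge zero
is therefore
\[
H^{-1}*\kappa(H)=1+(q-q^{-1})\sum_{n>0}q^{pn}\,t_n,\qquad
t_n=y_nE_1-q^{-2}E_1y_n .
\]
Since $\sigma(y_n)=x^+_{-n}$, the relations (I) give
\[
t_n=\gamma^nK^{-1}[x_0^+,x_n^-]=\frac{\gamma^{n/2}K^{-1}\psi_n}{q-q^{-1}},\qquad
\sigma(t_n)=-[x^+_{-n},x^-_0]K=\frac{\gamma^{n/2}K\vphi_{-n}}{q-q^{-1}} .
\]
Thus $H(z)$ and $\sigma(H)(z)$ have constant term $1$ and solve, respectively,
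\begin{equation}\label{Hdiff}
\begin{aligned}
H^+(zq^{-p})&=H^+(zq^p)\,K^{-1}\psi(z\gamma^{-1/2}),\\
H^-(zq^{p})&=H^-(zq^{-p})\,K\vphi(z\gamma^{1/2}).
\end{aligned}
\end{equation}
Each equation has a unique such solution, and the series \eqref{H} are solutions.
\end{proof}

\begin{thm}\label{fusion}
Let $q$ be generic, and let $v$ be a vector in a restricted module. The
coefficient of each power of $z$ in
\[
q^{r}X^+_r(zq^{-p})\,x^+(zq^{pr}w)\,v
\]
is the expansion at $w=0$ of a rational function. Its poles in $w\neq0$ are among
the zeros of $(1-q^{2p(r+1)}w)(1+(p-1)q^2w)$. The value at $w=1$ is
$X^+_{r+1}(z)v$. In the same sense, $q^{-r}x^-(zq^{pr}/w)X^-_r(zq^{-p})v$ has the
value $X^-_{r+1}(z)v$ at $w=1$. Consequently \eqref{fus} holds, with the factors
evaluated one at a time.
\end{thm}

\begin{proof}
Let $\theta=T$ if $p=2$. If $p=1$, let $\theta$ be the diagram automorphism
followed by $T_0$, so that $\theta^2=T$. Then $\theta(e_k)=e_{k-p}$ and $\theta$
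preserves $*$. Put $\bX^N=\theta^N(P)=\be_{-pN}*\be_{-pN+1}*\cdots$. Applying
$\theta^N$ to Proposition \ref{fact}(b), and writing $c=q^{2(r+1)+2pm}$, we get
\begin{equation}\label{rec}
\big(c\,q^{2p(r+1)N}-1\big)\bX^N_{r+1,m}
=\sum_{n\ge-N}\big(q^{2+2p(n+N)}-1\big)\,\bX^N_{r,m-n}*x^+_n .
\end{equation}

Fix $r,m$ and $v$. A monomial of $\bX$ which does not occur in $\bX^N$ begins
with a factor of mode less than $-N$. If we insert such a monomial on either side
of \eqref{rec}, the product of the remaining factors has charge at most $r$ and
mode greater than $m+N$. By \eqref{small} it kills $v$ for large $N$, uniformly
in $n$. So for large $N$, equation \eqref{rec} holds on $v$ with $\bX$ in place
of $\bX^N$.

By \eqref{star}, the coefficient of $z^{-m}$ in the statement is
$\Phi(w)=\sum_n(\bX_{r,m-n}*x^+_n)v\,w^{-n}$. The right side of \eqref{rec},
applied to $v$, is the coefficient of $w^N$ in $\rho(w)\Phi(w)$, where
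\[
\rho(w)=\frac{q^2}{1-q^{2p}w}-\frac1{1-w}
=\frac{(q^2-1)(1+(p-1)q^2w)}{(1-w)(1-q^{2p}w)} .
\]
Therefore
\[
\rho(w)\Phi(w)-\Big(\frac c{1-q^{2p(r+1)}w}-\frac1{1-w}\Big)\bX_{r+1,m}v
\]
is a Laurent polynomial in $w$. This gives the poles of $\Phi$. Multiplying by
$1-w$ and setting $w=1$ gives $\Phi(1)=\bX_{r+1,m}v$.

For $X^-$, apply $\Omega$ to \eqref{rec}, which is a finite identity in $U$. For
large $N$ we have $\Omega(\bX^N)v=\Omega(\bX)v$, directly from the definition of
a restricted module. The same argument then applies with $q^{-1}$ in place of
$q$.
\end{proof}

For $p=1$ the correlation functions of $r$ currents are regular at the points in
\eqref{fus} \cite{DM}, so the order of evaluation does not matter. Thus
\eqref{fus} is the fused product of \cite{DF}, up to a power of $q$ and a shift
of $z$.

\section{Vertex operator formula and difference equations}

In this section $\kk$ and $q$ are arbitrary unless we say otherwise.

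\begin{lemma}\label{fin}
On a restricted integrable module, the series $P$, $R^{-1}$, $H^+$ and
$(H^+)^{-1}$ are finite.
\end{lemma}

\begin{proof}
In $P$ and in $R^{-1}=\bb_{-1}^{-1}*\bb_{-2}^{-1}*\cdots$ the factors of high
mode stand on the right, so these series are finite. The series $H^+$ is the part
of charge zero of $P*H^+=W*R^{-1}$, so it is finite.

From $R*R^{-1}=1$ and induction on the charge, the part of $R$ of any fixed
charge is finite. Now $(H^+)^{-1}$ is the part of charge zero of
$(H^+)^{-1}*P^{-1}=R*W^{-1}$. Since $W^{-1}$ is finite, only finitely many
charges of $R$ contribute on a given vector.
\end{proof}

\begin{thm}\label{main}
Let $V$ be a restricted integrable module of level $\ell$ over any commutative
ring. For all $r\in\nz$,
\[
H^-(zq^{-pr})\,X^+_r(z)\,H^+(zq^{pr})=T\,z^{(h+\ell)/p}\,X^-_{\ell-r}(z)
\]
as maps from $V$ to $V((z))$.
\end{thm}

\begin{proof}
Since $\la\alpha_0,\alpha_1\ra=0$, we have $T_0*T_1=T$. On $V_\lambda$ this
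series has degree $\ell\alpha-\frac{\ell+\lambda_1}p\delta$. So it has charge
$\ell$ and is recorded as $Tz^{(h+\ell)/p}$. The pairing of this degree with
$\nu=r\alpha+n\delta$ is
$\la\ell\alpha-\frac{\ell+\lambda_1}p\delta,\nu\ra=-r\lambda_1-pn\ell$, while
$K_\nu=q^{r\lambda_1+pn\ell}$ on $V_\lambda$. For $u\in U_\cA$ of degree $\nu$ it
follows that $T*u=TK_\nu^{-1}u$ and $u*T=uK_\nu T$. Using
$\sigma^2(u)=K_\nu^{-1}uK_\nu^{-1}$, we get
\begin{equation}\label{serre}
T(\sigma^2u)*T=T*u=TK_\nu^{-1}u .
\end{equation}

By Lemma \ref{one},
\[
\sigma(W)*W=\big(\sigma(\bE_0)*\bE_0\big)*\big(\sigma(\bE_1)*\bE_1\big)
=\sigma^2(\bE_0)^{-1}*T*\bb_0^{-1}.
\]
By Proposition \ref{fact}(a), we have $H^-*\sigma(R)=\sigma(P)^{-1}*\sigma(W)$,
an identity between negative series. We also have $P*H^+=W*R^{-1}$, an identity
between finite series by Lemma \ref{fin}. Multiplying the two gives
\begin{equation}\label{master}
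H^-*\sigma(R)*P*H^+=\sigma(P)^{-1}*\sigma^2(\bE_0)^{-1}*T*\bb_0^{-1}*R^{-1}.
\end{equation}

Let $A=\cdots*\bb_2^{-1}*\bb_1^{-1}$. Since
$T(\sigma^2\bar e_k)=\sigma(e_{k-2})$ and $e_{-1}=\sigma(E_0)$, we have
$T(\sigma^2A)=\sigma(P)^{-1}*\sigma^2(\bE_0)^{-1}$. By \eqref{serre}, the right
side of \eqref{master} is $T*Y$, where
\[
Y=A*\bb_0^{-1}*R^{-1}=\cdots*\bb_1^{-1}*\bb_0^{-1}*\bb_{-1}^{-1}*\cdots .
\]
No infinite sum arises from $T$ here. For a vector of given weight and a given
total charge, only one component of $T$ contributes.

For $u$ of degree $\nu$ put $\omega(u)=K_\nu^{-1}\Omega(u)$. Then
$\omega(u*u')=\omega(u')*\omega(u)$, and
\[
\bb_k^{-1}=\sum_aq_{\beta_k}^{a(a-1)}\big(K_{\beta_k}^{-1}f_k\big)^{(a)}
=\sum_aK_{\beta_k}^{-a}f_k^{(a)}=\omega(\be_k).
\]
Hence $Y=\omega(\bX)$. As $\omega(u)$ has degree $-\nu$, equation \eqref{serre}
gives $T*\omega(u)=T\,\Omega(u)$, an ordinary product. So \eqref{master} reads
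\[
H^-*\bX*H^+=T\,\Omega(\bX).
\]
By \eqref{star}, the theorem is the part of charge $r$ of this identity.
\end{proof}

\begin{cor}\label{cor}
If $V\ne0$, then $\ell\ge0$. We have $X^\pm_r(z)=0$ for $r>\ell$. The currents
$X^\pm_\ell(z)$ are the vertex operators
\begin{align*}
X^+_\ell(z)&=H^-(z\gamma^{-1})^{-1}\;T z^{(h+\ell)/p}\;H^+(z\gamma)^{-1},\\
X^-_\ell(z)&=z^{-(h+\ell)/p}\,T^{-1}\;H^-(z)\,H^+(z),
\end{align*}
and they satisfy the difference equations
\begin{align}
X^+_\ell(zq^p)&=\vphi(z\gamma^{-1/2})^{-1}\,X^+_\ell(zq^{-p})\,\psi(z\gamma^{1/2}),
\label{DE}\\
X^-_\ell(zq^p)&=\vphi(z\gamma^{1/2})\,X^-_\ell(zq^{-p})\,\psi(z\gamma^{-1/2})^{-1}.
\label{DE-}
\end{align}
\end{cor}

\begin{proof}
By Lemma \ref{fin} both exponentials in Theorem \ref{main} can be inverted. The
case $r=0$ shows that $\ell\geq0$ and gives $X^-_\ell$. The cases $r<0$ and
$r>\ell$ give the vanishing, and $r=\ell$ gives $X^+_\ell$.

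Now substitute \eqref{Hdiff}. In \eqref{DE}, on a vector with $h=n$, the two
factors $K^{-1}$ contribute $q^{-n-2\ell}q^{-n}$ and the power of $z$ contributes
$q^{2n+2\ell}$. These cancel. In \eqref{DE-} we first move $K\vphi$ past
$T^{-1}$, with which it commutes. The factors $K$ then contribute
$q^{n-2\ell}q^{n}$ and the power of $z$ contributes $q^{2\ell-2n}$.
\end{proof}

The shifted series $\psi$ and $\vphi$ above have coefficients in $U_\cA$, so no
square root of $q$ is needed. For $p=1$, equation \eqref{DE} is the difference
equation of \cite{DF}. Equation \eqref{DE-} agrees with their level one formula;
the shifts printed there for $x^-$ at general level appear to contain misprints.

We turn to the converse. For untwisted algebras over $\mathbb C[[\hbar]]$, a
criterion of the form (b) is in \cite{K1}.

\begin{thm}\label{conv}
For a restricted module $V$ of level $\ell\geq0$, the following are equivalent:
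\begin{itemize}
\item[(a)] $V$ is integrable;
\item[(b)] $X^+_r(z)=0$ for all $r>\ell$;
\item[(c)] $X^+_r(z)=0$ for all sufficiently large $r$.
\end{itemize}
If $q$ is generic, they are also equivalent to
\begin{itemize}
\item[(d)] $X^+_\ell(z)$ satisfies the difference equation \eqref{DE}.
\end{itemize}
\end{thm}

\begin{proof}
By Corollary \ref{cor}, (a) implies (b) and (d), and (b) implies (c).

Assume that $X_r^+=0$ for $r>r_0$, and fix a weight vector $v$. We claim that,
for every $k$, the elements of $U^{\ge k}$ of large charge kill $v$. This is
clear for $k\gg0$, and we use descending induction on $k$.

Suppose that the elements of $U^{\ge k+1}$ of charge greater than $B$ kill $v$.
Then they kill every $v'\in U^{\ge k+1}v$. We have
\[
\cdots*\be_{k-1}*\be_k=\bX*(\be_{k+1}*\be_{k+2}*\cdots)^{-1}.
\]
The product makes sense because, by \eqref{small}, the part of each charge of
$\be_{k+1}*\be_{k+2}*\cdots$ and of its inverse is finite. Applied to $v'$, the
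right side has no charge greater than $r_0+B$. The component of degree $a\beta_k$
of the left side is $e_k^{(a)}$. Hence $e_k^{(a)}v'=0$ for $a>r_0+B$. By (II),
the claim holds for $k$.

Now twist the action by $T^j$, with $j$ large. Up to signs and Cartan factors,
$E_1,F_0,F_1,E_0$ then act as $e_{-2j},e_{-2j-1},f_{-2j},f_{-2j-1}$. All
sufficiently high divided powers of these kill $v$: for the first two by the
claim, and for the last two because $V$ is restricted. By the higher Serre
relations \cite[7.1.7]{L} and the commutation formula \cite[3.1.9]{L}, the vector
$v$ generates an integrable submodule for the twisted action. Twisting by
$T^{-j}$ preserves integrability. This proves that (c) implies (a).

Finally let $q$ be generic and assume (d). By (I),
\[
\psi(z\gamma^{1/2})\,x^+(z\gamma w)=g(w)\,x^+(z\gamma w)\,\psi(z\gamma^{1/2}),
\]
where
\[
g(w)=q^2\,\frac{(1-q^{-2p}w)(1+(p-1)q^2w)}{(1-q^{2p}w)(1+(p-1)q^{-2}w)} .
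\]
Multiplying \eqref{DE} on the right by $x^+(z\gamma w)$ gives
\[
X^+_\ell(zq^p)\,x^+(z\gamma w)
=g(w)\,\vphi(z\gamma^{-1/2})^{-1}X^+_\ell(zq^{-p})\,x^+(z\gamma w)\,\psi(z\gamma^{1/2}).
\]
Apply this to a vector. Almost all $\psi_n$ kill it, by (I). So, by
\eqref{small} and Theorem \ref{fusion}, the coefficient of each power of $z$ on
the right is $g(w)$ times a finite sum of rational functions which are regular at
$w=q^{2p}$. But $g(q^{2p})=0$, while the value of the left side at this point is
$q^{-\ell}X^+_{\ell+1}(zq^{2p})$. Hence $X^+_{\ell+1}=0$, and Theorem
\ref{fusion} gives (b).
\end{proof}

Some condition on $q$ is necessary in (d). At $q=1$, equation \eqref{DE} holds on
every restricted module.

Finite-dimensional modules are in general not restricted, but the formula with
$r=\ell=0$ survives as an identity of rational functions. For $p=1$ and complex
$q$ not a root of unity, this is the theorem of \cite{GT}.

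\begin{thm}\label{zero}
Let $\kk$ be a field, $q\in\kk^\times$ arbitrary, and $V$ a finite-dimensional
module. Then $H^+(z)$ and $H^-(z)$ act on $V$ as the expansions at $\infty$ and
at $0$ of rational functions, and these functions satisfy
\[
H^-(z)H^+(z)=Tz^{h/p}.
\]
\end{thm}

\begin{proof}
The module is integrable. It has level zero, because $T$ is invertible and shifts
$h$ by twice the level. Formula \eqref{star} defines $*$ on
$\operatorname{End}(V)\otimes\kk(z)$, compatibly with both expansions.

Write operators in blocks according to the eigenvalues of $h$. The blocks of
$W=P*H^+*R$ are
\[
W_{ab}=\sum_{c\le\min(a,b)}P_{ac}*H^+_{cc}*R_{cb},\qquad P_{cc}=R_{cc}=1 .
\]
The $W_{ab}$ are Laurent polynomials. Induction on $\min(a,b)$ shows that all
blocks of $H^+$, $P$ and $R$ are rational. The same argument, by descending
induction on $\max(a,b)$, applies to $\sigma(W)=\sigma(P)*H^-*\sigma(R)$.

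The derivation of \eqref{master} is now valid in
$\operatorname{End}(V)\otimes\kk(z)$. Its left side is a product of series with
charges $\ge0$, and has part $H^-(z)H^+(z)$ in charge zero. Its right side is a
product of series with charges $\le0$, and has part $Tz^{h/p}$ in charge zero.
\end{proof}

\section{Quantum parafermions and higher rank}

Let $q$ be generic, and let $V$ be a restricted integrable module of level
$\ell>0$. We first note that any vector $v$ is killed by all polynomials of large
mode in the $a_k$, $k>0$. Indeed, let $S$ be the quotient of $\kk[a_1,a_2,\dots]$
by the annihilator of $v$. By Lemma \ref{fin}, $H^+(z)$ is a unit of $S[z^{-1}]$.
So its non-constant coefficients, which generate $S$, are nilpotent and almost
all zero. The following operators are therefore well defined.

\begin{defn}
For $0\le r\le\ell$ put
$b^\pm_{r,k}=\gamma^{\mp k/2}\dfrac{[prk]}{[pk][p\ell k]}$. The \emph{quantum
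parafermions} are
\[
\phi^\pm_r(z)=\exp\Big(\mp\sum_{k>0}b^\pm_{r,k}a_{-k}z^k\Big)\,X^\pm_r(z)\,
\exp\Big(\pm\sum_{k>0}b^\pm_{r,k}a_kz^{-k}\Big).
\]
\end{defn}

\begin{thm}\label{para}
The operators $\phi_r^\pm(z)$ commute with all $a_k$, and
\[
\phi^+_r(z)=Tz^{(h+\ell)/p}\,\phi^-_{\ell-r}(z).
\]
In particular $\phi^+_\ell(z)=Tz^{(h+\ell)/p}$.
\end{thm}

\begin{proof}
By (I) and Theorem \ref{fusion},
\[
[a_k,X^\pm_r(z)]=\pm c_k\gamma^{\mp|k|/2}\frac{[prk]}{[pk]}\,z^kX^\pm_r(z).
\]
Since $[a_k,a_{-k}]=c_k[p\ell k]$ for $k>0$, the exponentials cancel this
commutator. Next, the identity $q^{-b}[a]+[b-a]=q^{-a}[b]$ gives
\[
b^+_{r,k}+b^-_{\ell-r,k}=\gamma^{k/2}q^{-prk}/[pk].
\]
The right side is the coefficient of $-a_{-k}z^k$ in $\log H^-(zq^{-pr})$, and of
$a_kz^{-k}$ in $\log H^+(zq^{pr})$. As $T$ commutes with the $a_k$, the duality
follows from Theorem \ref{main}.
\end{proof}

This is the duality of \cite{DF}, now for both values of $p$ and with the lattice
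operator determined.

Now let $\hat{\mathfrak g}$ be any affine Kac--Moody algebra, with the nodes
numbered as in \cite{BN}, and let $i\ne0$ be a node. Put $p_i=2$ if
$\hat{\mathfrak g}$ has type $A_{2n}^{(2)}$ and $\alpha_i$ is the shortest simple
root, and $p_i=1$ otherwise. By \cite{B,Da} (see \cite[\S3]{BN}) there is an
embedding of our algebra $U$, with $p=p_i$ and parameter $q_i$, into
$U_q(\hat{\mathfrak g})$. It sends $E_1,F_1$ to $E_i,F_i$. It sends $E_0,F_0$ to
the root vectors of the roots $\pm(d_i\delta-p_i\alpha_i)$, where $d_i$ is the
least positive integer such that $d_i\delta-\alpha_i$ is a root. These root
vectors are the images of a pair of Chevalley generators under a braid
automorphism. Up to the usual signs, $x^\pm(z)$ become the Drinfeld currents of
the node $i$.

\begin{thm}\label{all}
Let $V$ be an integrable module of level $k$ for Lusztig's form of
$U_q(\hat{\mathfrak g})$ over any commutative ring. Suppose that each vector is
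killed by the homogeneous elements whose degree has a large coefficient of
$\alpha_0$, as happens in highest weight modules. Put $\ell_i=k$ if
$\hat{\mathfrak g}$ is twisted. If it is untwisted, put
$\ell_i=2k/(\alpha_i,\alpha_i)$, the long roots having square length $2$. Then
Theorem \ref{main} and Corollary \ref{cor} hold at the node $i$, with
$(q,p,\ell)$ replaced by $(q_i,p_i,\ell_i)$. So does Theorem \ref{para} if $q$ is
generic and $k>0$.
\end{thm}

\begin{proof}
The images of $E_0,F_0$ are braid conjugates of Chevalley generators. So the
embedding preserves the integral forms, and $V$ is an integrable module for $U$.
It is restricted, because the coefficient of $\alpha_0$ in the degrees of the
images of $e_j$ and $f_{-j}$ tends to infinity with $j$. The element $\gamma$ is
sent to $K_{d_i\delta}$. In the normalization $(\delta,\lambda)=k$ of \cite{BN}
we have $d_i=\max(1,(\alpha_i,\alpha_i)/2)$. Hence the level $\ell$ for $U$
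satisfies $p_i\ell=2d_ik/(\alpha_i,\alpha_i)$, which gives $\ell=\ell_i$.
\end{proof}

Theorem \ref{zero} passes to every node in the same way. For generic $q$, the
defining relations of the quantum affinization of any symmetrizable Kac--Moody
algebra give a homomorphism from $U$, with $p=1$, at each node. So our results
also apply to the restricted integrable modules of these algebras, and in
particular of quantum toroidal algebras. In that generality we have not treated
roots of unity, which would first require the choice of an integral form.

\end{document}
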